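\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hatI}{\hat I}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Online Dynamic Acknowledgement with Predictions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online dynamic acknowledgement problem, an algorithm pays for every acknowledgement it sends and for the time that requests spend waiting. Im, Moseley, Xu and Zhang showed that a prediction of the arrivals with error $\eta$ allows a cost of $(1+\eps)\opt+O(1/\eps^2)\eta$, while the competitive ratio stays within $\eps$ of the best one possible without predictions.

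We give a short proof of this theorem, with a single argument for the deterministic and randomized cases. The algorithm follows an optimal solution of the prediction, computed with slightly more expensive delay, and handles unplanned delay greedily. Whenever this falls a constant behind the offline optimum, it runs a classical algorithm for a while. The algorithm never computes $\eta$, and the analysis uses the definition of $\eta$ once. A small extension improves the coefficient of $\eta$ to the optimal $O(1/\eps)$. Our robustness bound has an additive constant. The original proof incurs one too, although its statement omits it, and we show that it cannot be avoided.
\end{abstract}

\section{Introduction}\label{sec:intro}

A receiver in a network must tell the sender which packets have reached it. One message can confirm many packets, so the receiver saves messages by waiting. The sender, however, hears nothing in the meantime. The receiver has to weigh these two costs without knowing when the next packet will come.

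Dooly, Goldman and Scott~\cite{DGS} formalized this as the dynamic acknowledgement problem (DTAP). At each time $t$, the algorithm learns that $p_t$ requests have arrived. It may then send an acknowledgement (ack), which costs $1$ and serves every outstanding request. Each request that is left outstanding costs $1/d$ per time step. The best competitive ratio is $2$ for deterministic algorithms~\cite{DGS} and $\frac{e}{e-1}$ for randomized ones~\cite{KKR,Seiden}.

A learning-augmented algorithm~\cite{LV,PSK} also receives a prediction, here a sequence $(\hat p_t)_t$ given in advance. It should be \emph{consistent}, that is, nearly optimal when the prediction is accurate, and \emph{robust}, that is, competitive for every prediction. Im, Moseley, Xu and Zhang~\cite{IMXZ} introduced an error measure $\eta$ for DTAP and showed that both guarantees can be brought within $\eps$ of their best values at the same time. The purpose of this paper is to prove their theorem more simply.

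\subsection{Challenges in Following a Prediction}

An optimal solution of the predicted instance is fragile, since a tiny change in the input can make another ack worthwhile. To deal with this, the proof in~\cite{IMXZ} defines stable intervals and constructs an approximate solution made of them. It analyzes a budgeted two-phase algorithm on one such interval through an auxiliary error, and then chains copies of this algorithm adaptively.

A second difficulty is to decide when to stop following the prediction. For this, the algorithm of~\cite{IMXZ} builds another partition of time and tracks $\eta$ online in each part, relying on the monotonicity of the error.

\subsection{Our Contributions}

We obtain the following.
\begin{enumerate}
\item We prove consistency for an algorithm with \emph{a single rule}, by the textbook analysis of the greedy algorithm (Section~\ref{sec:consistency}). Stable intervals, budgets and the auxiliary error are not needed.
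\item We prove robustness by \emph{an exchange argument} that does not look at the prediction or track its error (Section~\ref{sec:robustness}).
\item As a by-product, we obtain the \emph{optimal dependence on the error} (Section~\ref{sec:optimality}).
\end{enumerate}

The first two items give the main theorem of~\cite{IMXZ}, for the same error measure $\eta$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are a deterministic online algorithm, with $c=2$, and a randomized one, with $c=\frac{e}{e-1}$, such that for every instance and every prediction,
\[
\E[\alg]\le\min\Big\{(1+\eps)\opt+O\big(\tfrac1{\eps^2}\big)\eta,\ \ (c+\eps)\opt+5\Big\}.
\]
\end{theorem}

\paragraph{The Additive Constant.}
The statement in~\cite{IMXZ} shows no additive constant in the second bound, but its proof incurs one. Section~4.2 of that paper has up to $\lceil\lambda\opt\rceil$ parts, where $\lambda=\Theta(\eps)$. It bounds each part by twice its optimum plus $3$, and the sum of the optima by $(1+\lambda)\opt+1$. The ceiling and the $+1$ are dropped in the last line. Without an additive constant the statement is false, even on three time steps (Proposition~\ref{prop:lower}). It therefore has to be read with the additive constant customary in competitive analysis. Our first bound has no additive term. When $\opt\ge10/\eps$, running our algorithm with $\eps/2$ gives both bounds exactly as printed in~\cite{IMXZ}.

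\paragraph{Overview.}
We compute an optimal solution $Y$ of the prediction as if delay were $1+\lambda$ times as expensive. This inflated objective is a multiple of the true one, minus $\lambda$ per ack. Hence any solution with more acks than $Y$ is worse under the true objective, by about $\lambda$ per extra ack. It follows that the part of the input which $Y$ did not plan for can be served at cost $\lambda+O(\eta)$ if extra acks have price $\lambda$. We run the greedy algorithm with threshold $\lambda$ on that part. The result is within $\lambda+O(\eta/\lambda)$ of the inflated optimum of the actual instance.

A solution that is within $R$ of the optimum can fall more than $2$ behind the local optimum on at most $R$ disjoint intervals. Each time this happens, we switch to a classical algorithm for a stretch of cost $\Theta(1/\lambda)$. These stretches cost $O(\eta/\lambda^2)$ in total, and they are long enough to pay for the switches.

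\subsection{Other Related Work}

The closest work is~\cite{IMXZ}, and we know of no other proof of its theorem. Besides the error measure, we take three things from it: the idea of a plan that extra acks cannot improve much, Observation~\ref{obs:cut}, and the use of pieces of optimal cost $\Theta(1/\eps)$ to pay for switching. The charging argument in Lemma~\ref{lem:greedy} is that of~\cite{DGS}. Rescaling one part of a two-part objective is a familiar device from facility location~\cite{CG}. Azar, Panigrahi and Touitou~\cite{APT} combine offline solutions for predicted requests with an online algorithm in network design. Bamas, Maggiori and Svensson~\cite{BMS} study DTAP with a predicted solution. Like us, they treat the delay after an advised ack differently from the delay before it.

Randomized methods for combining online algorithms appear in~\cite{BB,DM}. For DTAP, Harada, Kawase and Sumita~\cite{HKS} recently gave a randomized algorithm that always costs at most $(2+\eps)\opt$ and has small expected regret against given experts. They also leave the advice temporarily to regain slack, and they note that running the greedy algorithm for cost $O(1/\eps)$ suffices for this. Our fallback stages play the same role. Their theorem does not concern $\eta$, deterministic algorithms, or the ratio $\frac e{e-1}$, and we do not use it.

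\section{Preliminaries \& Prediction Error}\label{sec:prelim}

\subsection{Notations}

An instance $I=(p_t)_{t\ge1}$ has finitely many nonzero entries, and so does the prediction $\hatI=(\hat p_t)_{t\ge1}$, whose entries may be fractional. The algorithm is not told which request is the last. If a horizon $T$ is announced, it can serve whatever is outstanding at time $T$, which does not increase its cost.

A \emph{solution} is a finite set $X$ of ack times. It is \emph{feasible} for $I$ if it serves every request of $I$. We write $X^-$ for $X$ without its largest element, with $\emptyset^-=\emptyset$. A request that is outstanding after the decision at time $t$ is charged $1/d$ \emph{in step $t$}. Let $D(I,X)$ be the total of these charges. For $\lambda\in(0,\frac14]$, the true and the \emph{inflated} objectives are
\[
F(I,X)=|X|+D(I,X),\qquad F_\lambda(I,X)=|X|+(1+\lambda)D(I,X).
\]
Their minima over feasible solutions are $\opt(I)$ and $\opt_\lambda(I)$. Both can be computed by dynamic programming~\cite{DGS}. The objectives are related by
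\begin{equation}\label{eq:identity}
(1+\lambda)F(I,X)=F_\lambda(I,X)+\lambda|X|.
\end{equation}
For an interval $J$ of times, $I\ang{J}$ consists of the requests of $I$ that arrive in $J$. For the actual instance $I$, we abbreviate $\opt=\opt(I)$, $\opt(J)=\opt(I\ang J)$ and $\opt_\lambda(J)=\opt_\lambda(I\ang J)$.

\subsection{Basic Properties}

Adding acks or removing requests never increases the delay. Under either objective, an optimal solution acks only at arrival times, since any other ack can be moved earlier or deleted. In particular, its last ack is at the last arrival. Extending an interval $J$ by one time step raises $\opt(J)$ by at most $1$.

\begin{observation}\label{obs:cut}
For $m\ge1$ disjoint intervals $J_1,\dots,J_m$, we have $\sum_i\opt(J_i)\le\opt+m-1$.
\end{observation}
\begin{proof}
Number the intervals from left to right, and add the right endpoints of $J_1,\dots,J_{m-1}$ to an optimal solution of $I$. For $i<m$, the acks in $J_i$ now serve $I\ang{J_i}$, and the remaining acks serve $I\ang{J_m}$. No request waits longer than before.
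\end{proof}

The only result that our bounds take from the literature is the following classical one.\footnote{These algorithms are stated in continuous time. With integer arrival times, an ack in $[t,t+1)$ can be foreseen at time $t$ and sent then, at no greater cost.}

\begin{fact}[\cite{DGS,KKR}]\label{fact:classical}
There are a deterministic online algorithm, with $c=2$, and a randomized one, with $c=\frac e{e-1}$, whose expected cost on every instance $I$ is at most $c\cdot\opt(I)$.
\end{fact}

We fix one of the two algorithms and call it $B$. Note that $\frac32<c\le2$.

\subsection{Error Measure}

Let $O=(\max\{p_t,\hat p_t\})_t$ and $U=(\min\{p_t,\hat p_t\})_t$.

\begin{definition}[\cite{IMXZ}]\label{def:eta}
The prediction error is
\[
\eta=\max_{\mathcal P}\sum_{L\in\mathcal P}\Big(\opt(O\ang L)-\opt(U\ang L)\Big),
\]
where $\mathcal P$ ranges over the partitions of time into intervals that each contain an arrival of $U$. If $U=0$, we use the partition with one interval.\footnote{This case is left implicit in~\cite{IMXZ}. Our convention gives the smallest value compatible with the inequality $\opt(O)-\opt(U)\le\eta$ used there.}
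\end{definition}

If $\hatI=0$, then $\eta=\opt$ and $B$ alone satisfies our theorems. It also does so if $\eps\ge1$. If $I=0$, nothing is paid, because acks that serve no request need not be sent (the analysis counts them anyway). So we assume $\eps<1$ and $I,\hatI\ne0$. In particular, $\opt\ge1$.

The next lemma is all that we need to know about $\eta$. It extends a solution of $U$ to a solution of $O$.

\begin{lemma}\label{lem:extend}
Let $W\neq\emptyset$ be feasible for $U$, and suppose that $O$ has an arrival at every time in $W$. Then there is a solution $Z\supseteq W^-$, feasible for $O$, such that $|Z|\ge|W|$ and
\[
F_\lambda(O,Z)+\lambda\big(|Z|-|W|\big)\le F_\lambda(U,W)+(1+\lambda)\eta .
\]
\end{lemma}
\begin{proof}
Let $V\subseteq W$ be the set of acks that serve some request of $U$, and cut time after each point of $V^-$. This partition is allowed in Definition~\ref{def:eta}, and its intervals satisfy $\sum_L\opt(U\ang L)\le|V|+D(U,W)$. Let $Z_0$ be the union of optimal solutions of the instances $O\ang L$. Then
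\[
F(O,Z_0)\le|V|+D(U,W)+\eta .
\]
Each point of $V^-$ is the last arrival of $O$ in its interval, so $V^-\subseteq Z_0$. Hence $Z=Z_0\cup W^-$ has at most $|W^-|-|V^-|\le|W|-|V|$ further acks, and $F(O,Z)\le F(U,W)+\eta$. Multiplying by $1+\lambda$ and using~\eqref{eq:identity} gives the inequality. Finally, $Z$ serves the arrival at time $\max W$, so it has an ack outside $W^-$, and $|Z|\ge|W|$.
\end{proof}

\begin{corollary}\label{cor:lipschitz}
$\opt_\lambda(\hatI)\le\opt_\lambda(I)+(1+\lambda)\eta$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:extend} to an $F_\lambda$-optimal solution $W$ of $I$. We have $\opt_\lambda(\hatI)\le F_\lambda(O,Z)$ and $F_\lambda(U,W)\le\opt_\lambda(I)$.
\end{proof}

\section{Consistency Bound}\label{sec:consistency}

This section gives a deterministic algorithm that is nearly optimal for the inflated objective when the error is small. Section~\ref{sec:robustness} makes it robust.

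\subsection{The Algorithm}

Let $Y$ be an $F_\lambda$-optimal solution of $\hatI$, and let $y=\max Y$ be the time of the last predicted arrival. The algorithm acts as if the input were $O$, which it can compute online. We view $O$ as the requests of $\hatI$ together with some additional requests. For any solution $Z$, we split the inflated delay as
\[
(1+\lambda)D(O,Z)=P(Z)+S(Z).
\]
The \emph{planned delay} $P(Z)$ is the part charged to the requests of $\hatI$ in steps $t<y$. The \emph{surplus delay} $S(Z)$ is all the rest.

\begin{algorithm}[ht]
\caption{Greedy on the Surplus (parameter $\lambda$)}\label{alg:greedy}
Ack at time $t$ if $t\in Y^-$, or if otherwise the surplus delay charged since the previous ack (or since the start), up to and including step $t$, would exceed $\lambda$.
\end{algorithm}

Let $X$ be the resulting solution. From step $y$ on, all delay is surplus, so every request is eventually served and then the acks stop. Thus $X$ is finite and feasible for $O$, and hence for $I$.

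\begin{theorem}\label{thm:consistency}
For $\lambda\in(0,\frac14]$, we have $F_\lambda(I,X)\le\opt_\lambda(I)+\lambda+2\eta/\lambda$.
\end{theorem}

For a solution $Z\supseteq Y^-$ that is feasible for $O$, define
\[
\Phi(Z)=\lambda\,|Z\setminus Y^-|+S(Z).
\]
This is the cost of $Z$ when the acks in $Y^-$ and the planned delay are free, and every other ack has price $\lambda$. The theorem follows from two lemmas. The first finds a solution with small $\Phi$, and the second compares the algorithm with it.

\begin{lemma}\label{lem:cheap}
Some $Z\supseteq Y^-$ that is feasible for $O$ has $\Phi(Z)\le\lambda+(1+\lambda)\eta$.
\end{lemma}
\begin{proof}
Take $Z$ from Lemma~\ref{lem:extend} with $W=Y$. Since $F_\lambda(U,Y)\le\opt_\lambda(\hatI)$,
\[
|Z|+P(Z)+S(Z)+\lambda\big(|Z|-|Y|\big)\le\opt_\lambda(\hatI)+(1+\lambda)\eta .
\]
The solution $Z$ has at least one ack at or after time $y$. Replacing all such acks by one ack at $y$ gives a feasible solution of $\hatI$ with inflated delay $P(Z)$. Therefore $|Z|+P(Z)\ge\opt_\lambda(\hatI)$. Subtract this, and use $|Z\setminus Y^-|=|Z|-|Y|+1$.
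\end{proof}

\begin{lemma}\label{lem:greedy}
Every $Z\supseteq Y^-$ that is feasible for $O$ satisfies $S(X)\le\Phi(Z)$ and $\lambda|X\setminus Y^-|\le\Phi(Z)$.
\end{lemma}
\begin{proof}
Consider an ack $t\in X$, and let $b$ be the previous ack, or $0$ if there is none. Let $s$ and $\varphi$ be the parts of $S(X)$ and $\Phi(Z)$ incurred during $(b,t]$. By the rule of the algorithm, $s\le\lambda$. It suffices to show that $\varphi\ge s$, and that $\varphi\ge\lambda$ if $t\notin Y^-$.

If $Z\setminus Y^-$ meets $(b,t]$, then $\varphi\ge\lambda$ and both claims hold. Otherwise, as $Y^-\subseteq X$, the solution $Z$ has no ack strictly between $b$ and $t$. Every request waiting under $X$ in these steps also waits under $Z$, so $\varphi\ge s$. If moreover $t\notin Y^-$, then $Z$ does not ack at $t$ either. It then pays the surplus delay that triggered the ack at $t$, so $\varphi>\lambda$.
\end{proof}

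\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
Since $X$ contains all acks of $Y$ before time $y$, we have $P(X)\le P(Y)$. Hence $|Y^-|+P(X)\le\opt_\lambda(\hatI)-1$. By Lemmas~\ref{lem:cheap} and~\ref{lem:greedy},
\begin{align*}
F_\lambda(I,X)\le F_\lambda(O,X)&=\big(|Y^-|+P(X)\big)+\big(|X\setminus Y^-|+S(X)\big)\\
&\le\opt_\lambda(\hatI)-1+\Big(\frac1\lambda+1\Big)\big(\lambda+(1+\lambda)\eta\big)\\
&=\opt_\lambda(\hatI)+\lambda+\frac{(1+\lambda)^2}{\lambda}\,\eta .
\end{align*}
Now apply Corollary~\ref{cor:lipschitz}. The coefficient of $\eta$ becomes $(1+\lambda)(1+2\lambda)/\lambda\le2/\lambda$.
\end{proof}

\section{Robustness Bound}\label{sec:robustness}

We now combine Algorithm~\ref{alg:greedy} with $B$ and prove Theorem~\ref{thm:main}.

\subsection{Intuition}

We simulate Algorithm~\ref{alg:greedy} on the whole input, without ever restarting it. We copy its solution $X$ for as long as doing so stays within $2$ of the offline optimum of the current stage. When this fails, we have found an interval on which $X$ can be improved. Since $X$ is nearly optimal, there are few such intervals.

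For an interval $J$, let $C(J)$ be $|X\cap J|$ plus the inflated delay that $X$ incurs on the requests of $I\ang J$ in the steps of $J$. This is the inflated cost of copying $X$ during $J$, starting with no outstanding request. It is known at the last time of $J$.

\begin{algorithm}[ht]
\caption{Trust and Fall Back (parameter $\lambda$)}\label{alg:robust}
Alternate between the following stages, starting with a trust stage. At time $t$, let $J$ be the interval from the first time of the current stage to $t$.
\begin{description}
\item[Trust stage.] If $C(J)\le\opt_\lambda(J)+2$, ack exactly when $t\in X$. Otherwise raise an \emph{alarm}: ack and end the stage.
\item[Fallback stage.] If $\opt(J)<1/\lambda+1$, follow a fresh copy of $B$ that is run on the requests of this stage. Otherwise ack and end the stage.
\end{description}
When a stage ends at time $t$, the next one starts at time $t+1$.
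\end{algorithm}

\subsection{The Formal Proof}

We identify a stage with its interval of times; the last stage is unbounded. Every stage starts with no outstanding request. The stages depend only on $I$ and $\hatI$, and not on the random choices of $B$. In the lemmas below, ``cost'' refers to the true objective.

\begin{lemma}\label{lem:alarms}
The number $N$ of alarms is at most $3\eta/\lambda$.
\end{lemma}
\begin{proof}
Take any $n$ trust stages $J_i=(b_i,t_i]$ that end in an alarm. Delete the acks of $X$ in these stages. Then, for each $i$, add an $F_\lambda$-optimal solution of $I\ang{J_i}$, and an ack at $b_i$ if $b_i>0$.

A request that arrives outside these stages waits no longer than before: if its ack was deleted from $J_i$, then it arrived by time $b_i$. The acks deleted from $J_i$ and the requests of $I\ang{J_i}$ contributed at least $C(J_i)$ to $F_\lambda(I,X)$. The added acks and the same requests now contribute at most $\opt_\lambda(J_i)+1<C(J_i)-1$. So the inflated cost drops by at least $n$, and Theorem~\ref{thm:consistency} gives
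\[
N\le F_\lambda(I,X)-\opt_\lambda(I)\le\lambda+2\eta/\lambda .
\]
If $N=0$, there is nothing to prove. Otherwise $\lambda\le N/4$, and so $N\le\frac83\eta/\lambda$.
\end{proof}

\begin{lemma}\label{lem:trust}
A trust stage $J$ costs at most $(1+\lambda)\opt(J)+3$. All trust stages together cost at most $(1+2\lambda)\opt+5\eta/\lambda$.
\end{lemma}
\begin{proof}
While the test is passed, the cost so far is at most $\opt_\lambda(J)+2\le(1+\lambda)\opt(J)+2$. The final ack, if any, adds $1$. Apart from these final acks, the trust stages pay disjoint parts of the cost of $X$. Their total is thus at most $F_\lambda(I,X)+N$. The second claim follows from Theorem~\ref{thm:consistency}, Lemma~\ref{lem:alarms} and $\opt\ge1$.
\end{proof}

\begin{lemma}\label{lem:fallback}
A fallback stage $J$ has expected cost at most $c\cdot\opt(J)\le3/\lambda$. The number $M$ of fallback stages that end is at most $\lambda\opt$.
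\end{lemma}
\begin{proof}
If the stage ends at time $t$, then its optimum has just increased, so a request arrives at $t$. On the instance $I\ang J$, algorithm $B$ must therefore ack at time $t$ or later, and acking at $t$ costs no more. So, whether or not it ends, the stage costs at most what $B$ pays on $I\ang J$. The first claim follows from Fact~\ref{fact:classical} and $\opt(J)\le1/\lambda+2\le\frac{3}{2\lambda}$. Observation~\ref{obs:cut} gives $M(1/\lambda+1)\le\opt+M$, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:robust} with $\lambda=\eps/7$. There are finitely many stages, and the last one follows $X$ or $B$, so all requests are served. There is one fallback stage per alarm. The three lemmas give
\[
\E[\alg]\le(1+2\lambda)\opt+\frac{5\eta}\lambda+\frac{3\eta}{\lambda}\cdot\frac3\lambda\le(1+\eps)\opt+O\Big(\frac1{\eps^2}\Big)\eta .
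\]
For the second bound, there are at most $M+1$ stages of each kind. Using $1+\lambda\le c\le2$ and Observation~\ref{obs:cut},
\begin{align*}
\E[\alg]&\le c\sum_{\text{stages }J}\opt(J)+3(M+1)\le c\,(\opt+2M+1)+3(M+1)\\
&\le c\cdot\opt+7M+5\le(c+\eps)\opt+5.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The additive term can be moved to the other bound. If we start with a fallback stage, there are at most $M$ trust stages and $2M+1$ stages in all. The second bound then becomes $(c+\eps)\opt$, and the first grows by $3/\lambda=O(1/\eps)$.
\end{remark}

\section{Optimality of the Bounds}\label{sec:optimality}

The proof of Theorem~\ref{thm:main} is complete. In this section we sharpen the theorem and show its limits.

\subsection{Optimal Dependence on the Error}

An alarm certifies an error of only $\Omega(\lambda)$, yet it triggers a fallback stage of cost $\Theta(1/\lambda)$. We save a factor of $1/\lambda$ by first confirming the alarm with a constant parameter.

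\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:main} also holds with the bound $\min\{(1+\eps)\opt+O(\frac1\eps)\eta,\ (c+\eps)\opt+11\}$.
\end{theorem}
\begin{proof}
Let $\lambda=\eps/12$. After each trust stage, insert a \emph{probation stage}. This is a trust stage with parameter $\frac14$, which follows its own simulation of Algorithm~\ref{alg:greedy}, and which also ends with an ack as soon as $\opt(J)\ge40$. If it ends in this way, it is \emph{passed} and we skip the fallback stage. If it ends earlier with an alarm, the fallback stage follows.

The lemmas of Section~\ref{sec:robustness} use only that stages are disjoint and start with nothing outstanding, so they still apply. A probation stage costs at most $\frac54\opt(J)+3\le55$, and there are at most $3\eta/\lambda$ of them. By Lemma~\ref{lem:alarms} with parameter $\frac14$, there are at most $12\eta$ fallback stages. Hence
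\[
\E[\alg]\le(1+2\lambda)\opt+\frac{5\eta}\lambda+55\cdot\frac{3\eta}\lambda+12\eta\cdot\frac3\lambda\le(1+\eps)\opt+O\Big(\frac1\eps\Big)\eta .
\]

Define the \emph{overhead} of a stage $J$ as its expected cost minus $c(\opt(J)-1)$. It is at most $5$ for a trust stage, at most $5-\opt(J)/4$ for a probation stage, and at most $2$ for a fallback stage. Group the stages into rounds, each beginning with a trust stage. A round with a passed probation has overhead at most $0$. Any other round has overhead at most $12$, and it is either the last round or contains a fallback stage that ends. By Observation~\ref{obs:cut} and Lemma~\ref{lem:fallback},
\[
\E[\alg]\le c(\opt-1)+12(M+1)\le(c+\eps)\opt+11.\qedhere
\]
\end{proof}

\subsection{Lower Bounds}

Part~(i) below shows that an additive constant is necessary. It punishes early acks with further arrivals, as in the lower bounds of~\cite{Seiden,BBST}. Part~(ii) shows that the coefficient in Theorem~\ref{thm:sharp} has the right order. It adapts the deterministic lower bound of~\cite[Section~3.4]{IMXZ}. Both parts hold even if the horizon $T=3$ is known in advance.

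\begin{proposition}\label{prop:lower}
Let $0<\eps\le10^{-4}$. Suppose that an online algorithm, possibly randomized, has $\E[\alg]\le(1+\eps)\opt$ whenever $I=\hatI$. Then
\begin{enumerate}
\item[(i)] on some input, $\E[\alg]>(2+\eps)\opt$;
\item[(ii)] on some input, $\E[\alg]>(1+\eps)\opt+\eta/(5\eps)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\hatI=(1,0,0)$, and let $q_1$ be the probability of not acking at time $1$ when $p_1=1$. On $I=\hatI$ we have $\opt=1$ and the expected cost is at least $1+q_1/d$. Thus $q_1\le\eps d$.

(i) Take $d=100$, so that $q_1\le0.01$. Let $q_2$ be the probability of not acking at time $2$ after seeing $(1,25)$. On $I=(1,25,0)$ we have $\opt=1.01$, and the expected cost is at least $2-q_1+q_2/4$. If $q_2\ge0.16$, this is at least $2.03>(2+\eps)\opt$. Otherwise take $I=(1,25,1)$. Here $\opt\le1.27$, and the expected number of acks is at least $3-q_1-q_2>2.83>(2+\eps)\opt$.

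(ii) Take $d=1/(2\eps)$ and $I=(1,1,0)$. Then $\opt=1+2\eps$ and $\eta=2\eps$. The expected cost is at least $2-q_1\ge\frac32>(1+\eps)(1+2\eps)+\frac25$.
\end{proof}

\section{Conclusion}

Near-optimal consistency and robustness for DTAP follow from the greedy analysis and an exchange argument, once the prediction is solved with slightly inflated delay. The same lemmas give the optimal dependence on the error. The switching argument relies mainly on the fact that one ack resets the state, so it may apply to other online problems in which a reset has bounded cost.

\begin{thebibliography}{99}

\bibitem{APT} Y.~Azar, D.~Panigrahi and N.~Touitou. Online graph algorithms with predictions. In \emph{SODA}, 2022.

\bibitem{BMS} \'E.~Bamas, A.~Maggiori and O.~Svensson. The primal-dual method for learning augmented algorithms. In \emph{NeurIPS}, 2020.

\bibitem{BBST} M.~Basiak, M.~Bienkowski, Y.~Shin and A.~Tatarczuk. Pure tail constraints for online problems. arXiv:2609.35337, 2026.

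\bibitem{BB} A.~Blum and C.~Burch. On-line learning and the metrical task system problem. \emph{Machine Learning}, 39(1), 2000.

\bibitem{CG} M.~Charikar and S.~Guha. Improved combinatorial algorithms for the facility location and $k$-median problems. In \emph{FOCS}, 1999.

\bibitem{DM} A.~Daniely and Y.~Mansour. Competitive ratio versus regret minimization: achieving the best of both worlds. In \emph{ALT}, 2019. arXiv:1904.03602.

\bibitem{DGS} D.~R.~Dooly, S.~A.~Goldman and S.~D.~Scott. On-line analysis of the TCP acknowledgment delay problem. \emph{Journal of the ACM}, 48(2), 2001.

\bibitem{HKS} T.~Harada, Y.~Kawase and H.~Sumita. Simultaneous competitive and regret guarantees for TCP acknowledgment. arXiv:2610.13571, 2026.

\bibitem{IMXZ} S.~Im, B.~Moseley, C.~Xu and R.~Zhang. Online dynamic acknowledgement with learned predictions. In \emph{INFOCOM}, 2023. Section numbers refer to arXiv:2305.18227.

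\bibitem{KKR} A.~R.~Karlin, C.~Kenyon and D.~Randall. Dynamic TCP acknowledgment and other stories about $e/(e-1)$. \emph{Algorithmica}, 36(3):209--224, 2003.

\bibitem{LV} T.~Lykouris and S.~Vassilvitskii. Competitive caching with machine learned advice. In \emph{ICML}, 2018.

\bibitem{PSK} M.~Purohit, Z.~Svitkina and R.~Kumar. Improving online algorithms via ML predictions. In \emph{NeurIPS}, 2018.

\bibitem{Seiden} S.~S.~Seiden. A guessing game and randomized online algorithms. In \emph{STOC}, 2000.

\end{thebibliography}

\end{document}
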